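\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\pa}{\partial}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\bS}{\mathbf S}
\newcommand{\bO}{\mathbf O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\opw}{\mathrm{Op}^{\mathrm W}}
\newcommand{\opbw}{\mathrm{Op}^{\mathrm{BW}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The non-linear Egorov theorem via WKB waves]{The non-linear Egorov theorem on the circle via WKB waves}
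\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feola and Iandoli by which a quasi-linear para-differential system on the circle, with super-linear dispersion, becomes diagonal and with constant coefficients, up to a smoothing term, after a change of coordinates. The new coordinates are the coefficients of the unknown in a basis of WKB waves which depends on the unknown itself. No flow and no composition theorem for para-differential operators is used. We also show that a symmetry of the off-diagonal symbol, tacit in the original proof, cannot be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Linear waves on the circle do not decay, so long time results for dispersive equations are usually sought through normal forms. For a quasi-linear equation with super-linear dispersion, the normal form is preceded by a reduction to constant coefficients. For linearized equations this reduction goes back to Plotnikov--Toland \cite{PT} and Iooss--Plotnikov--Toland \cite{IPT}, and it underlies the KAM theory of Baldi--Berti--Montalto \cite{BBM}. Berti--Delort \cite{BD} carried it over to para-linearized equations. Their new unknown is $\Phi(U)U$, where $\Phi(U)$ is a product of many linear transformations, and their reduced equation still contains the old unknown $U$.

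Feola--Iandoli \cite{FI} turned the reduction into a change of coordinates of the phase space. They replace each linear transformation by a non-linear flow, whose generator solves an implicit equation involving the flow itself. Later, Berti--Maspero--Murgante \cite{BMM} made the transformations of \cite{BD} symplectic up to any finite homogeneity. Maspero--Murgante \cite[Lemma 2.13]{MM} showed that $U\mapsto\Phi(U)U$ is locally invertible when $\Phi(U)$ is invertible and suitably differentiable in $U$; see also \cite{LMMT}. Their lemma offers a way around the non-linear flows. It leaves in place the step by step linear reduction, with its symbolic calculus, its flows and its Egorov theorem. Here we dispense with that reduction as well.

\subsection{The Egorov theorem}
Consider, for $U=(u,\bar u)$, the system
\[
\dot U=\ii E\,\opbw(A(U;x,\xi))U+R(U)U,\qquad E=\operatorname{diag}(1,-1),
\]
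where $A$ is an elliptic matrix of symbols of order $m>1$ and $R(U)$ is smoothing. The main result of \cite{FI}, Theorem 3.1 there, provides an invertible map $Z=\Psi(U)$, bounded on Sobolev spaces, in whose coordinates $A$ is diagonal and independent of $x$. This is Theorem \ref{main} below. The comments after it compare the two statements. In particular one hypothesis has to be added, and the order of smoothing decreases, as announced in \cite[\S1.1]{FI}. The symplectic version and the Birkhoff normal form of \cite{FI} are separate results, which we do not treat.

\subsection{Ideas of the proof}
Take the model $\dot u=\ii\opbw((1+|u|^2)\xi^2)u$. We look for waves $e_j=e^{\ii S(u;x,j)}w(u;x,j)$ on which the operator $\ii\opbw((1+|u|^2)\xi^2)-\pa_t$ acts, up to $O(|j|^{-M})$, as multiplication by a number $\ii\Lambda(u;j)$. At the top order this means
\[
(1+|u|^2)\,S_x^2=\omega(u)\,j^2,\qquad \frac1{2\pi}\int_0^{2\pi} S_x\,dx=j,
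\]
which is solved explicitly. All the lower orders, and for a system the diagonalization too, come from a single iteration in which each step integrates a function of $x$. The waves form a Riesz basis, and we define $z=\Psi(u)$ by
\[
u=\sum_j z_j\,e_j(u).
\]
Then $\dot z_j=\ii\Lambda(u;j)z_j$ up to a smoothing term. For given $z$, the same identity is a contraction for $u$, because differentiating $e_j$ in $u$ costs a derivative of $z$ and not of $u$. Finally we arrange that every operator depends on $u$ only through a low norm, so that no tame estimate has to be propagated.

Several ingredients are borrowed. The ansatz is that of geometric optics \cite{Lax}. The similarity of elliptic operators on the circle to Fourier multipliers, up to smoothing operators, is the subject of Rozenblum's work \cite{Ro}. The leading phase is the diffeomorphism used in \cite{BD,FI}. The inversion is the idea of \cite{MM}. Lemma \ref{dict}(ii) is Meyer's telescoping argument \cite{Me}, and Lemma \ref{riesz} is in the spirit of the Paley--Wiener stability theorem for bases of exponentials. Everything we need from these is proved below.

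\subsection{Plan of the paper}
Section \ref{sec:calc} recalls the classes of \cite{FI} and relates them to two simpler ones. Section \ref{sec:main} states the theorem. The waves are built in Section \ref{sec:waves} and the change of coordinates in Section \ref{sec:conj}.

\section{Para-differential calculus}\label{sec:calc}

Fix $m\in\frac12\mathbb N$ with $m>1$, so that $m\ge\frac32$, and an integer $N\geq1$. We write $z=\sum z_je^{\ii jx}$, $\|z\|_s^2=\sum\jap j^{2s}|z_j|^2$ and $D=-\ii\pa_x$. We denote by $\fint$ the mean on $\T$, by $\pa_x^{-1}$ the primitive with zero mean, by $\Pi_n$ the projector on the modes $\pm n$, and by $\tau_\varsigma$ the translation by $\varsigma$.

The phase space consists of the pairs $Z=(z,\bar z)$, with $\|Z\|_s:=\|z\|_s$. These are the fixed points of $\mathcal C(v_1,v_2):=(\bar v_2,\bar v_1)$. A matrix of operators is \emph{real-to-real} if it commutes with $\mathcal C$. Such matrices are the complexifications of the $\R$-linear operators of the phase space, and we identify the two. Multilinear maps are complexified in the same way. All functions of $U$ are defined near $U=0$, and ``ball'' means a ball centered at the origin.

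\subsection{Classes of symbols and smoothing operators}
Set
\[
[f_1,\dots,f_n]_{\sigma,s}:=\sum_i\|f_i\|_s\prod_{l\ne i}\|f_l\|_\sigma ,
\]
and let $U^{\{n\}}$ stand for $\max(n,0)$ copies of $U$. We write $h=(h_1,\dots,h_k)$.

\begin{definition}{\bf (The classes of \cite{FI}).}\label{FIclasses}

(i) A \emph{$p$-homogeneous} symbol of order $\nu$, or operator of order $-\rho$, is a symmetric $p$-linear function of $(U_1,\dots,U_p)$ with two properties. It is translation invariant:
\[
a(\tau_\varsigma U;x,\xi)=a(U;x+\varsigma,\xi),\qquad R(\tau_\varsigma U)\tau_\varsigma=\tau_\varsigma R(U).
\]
Moreover, for some $\mu_0$ and for $U_i=\Pi_{n_i}U_i$ of unit $L^2$ norm,
\begin{align}
|\pa_x^\alpha\pa_\xi^\beta a(U_1,\dots,U_p;x,\xi)|&\le C\jap{\vec n}^{\mu_0+\alpha}\jap\xi^{\nu-\beta},\label{homS}\\
\|\Pi_{n_0}R(U_1,\dots,U_p)U_{p+1}\|_0&\le C\,{\max}_2^{\,\rho+\mu_0}\,{\max}^{-\rho}.\label{homR}
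\end{align}
Here $\max$ and $\max_2$ are the largest and the second largest of $\jap{n_1},\dots,\jap{n_{p+1}}$. By invariance, the left side of \eqref{homR} vanishes unless $\sum_{i\ge0}\pm n_i=0$ for some choice of signs, and similarly for the Fourier modes of $a$.

(ii) A symbol or an operator is \emph{non-homogeneous} if there is $s_0$ such that, with $s_k:=s_0+mk$, the following holds. For all $\alpha,k$ and $s\ge s_k$, on some ball of $H^{s_k}$ and for all $\beta$,
\begin{align*}
|\pa_x^\alpha\pa_\xi^\beta d^ka(U;x,\xi)[h]|&\le C\jap\xi^{\nu-\beta}\,[U^{\{N-k\}},h]_{s_k,s_k+\alpha},\\
\|d^kR(U)[h]W\|_{s+\rho-mk}&\le C\,[U^{\{N-k\}},h,W]_{s_k,s}.
\end{align*}

(iii) The classes $\Sigma\Gamma_1^\nu$ and $\Sigma\mathcal R_1^{-\rho}$ consist of the sums of homogeneous terms of degrees $1,\dots,N-1$, evaluated at $(U,\dots,U)$, and of a non-homogeneous term.
\end{definition}

\begin{remark}
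In \cite{FI} the low index is written $s_0$ for every $k$, and it is renamed when differentials consume regularity (see Remark 2.2 and \S4.1.1 there). We have made this explicit. Those inequalities imply (ii). Conversely, (ii) implies them for $k$ up to any given bound, after enlarging $s_0$. For $k\ge N$ one could also admit in (ii) a term carrying the high norm of $U$. Our proof accepts such a term in the hypotheses and does not produce it in the conclusion.
\end{remark}

The Weyl and Bony--Weyl quantizations are
\[
\opw(a)e^{\ii jx}=\sum_n\hat a\big(n,j+\tfrac n2\big)e^{\ii(j+n)x},\qquad \opbw(a)=\opw(a_\chi).
\]
The symbol $a_\chi$ is obtained by multiplying $\hat a(n,\xi)$ by $\chi(n,\xi)$ in the non-homogeneous term, and $a(\Pi_{n_1}U,\dots,\Pi_{n_p}U)$ by $\chi_p(\vec n,\xi)$ in the homogeneous ones. The cut-offs are real, even and of order $0$. They equal $1$ for $|\vec n|\le\delta\jap\xi/2$ and vanish for $|\vec n|\ge\delta\jap\xi$. As usual $\delta$ is small, so that
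\begin{equation}\label{spec}
\hat a_\chi(n,\xi)=0\qquad\text{for } |n|>\jap\xi/4 .
\end{equation}

\subsection{Dependence on a low norm}
Almost all of the proof takes place in the following classes.

\begin{definition}{\bf (Working classes).}
We write $a\in\bS^\nu$ if for every $\alpha$ there is $\sigma$ such that, for every $k$, on some ball of $H^{\sigma+mk}$ and for all $\beta$,
\[
|\pa_x^\alpha\pa_\xi^\beta d^ka(U;x,\xi)[h]|\le C\jap\xi^{\nu-\beta}\prod_i\|h_i\|_{\sigma+mk}.
\]
We write $T\in\bO^\nu$ if there is $\sigma$ such that, for every $k$ and $s\ge\sigma+mk$, on some ball of $H^{\sigma+mk}$,
\[
\|d^kT(U)[h]W\|_{s-\nu-mk}\le C\|W\|_s\prod_i\|h_i\|_{\sigma+mk}.
\]
\end{definition}

Differentials are iterated directional derivatives of the values of $a$ and of the matrix entries of $T$. By Taylor's formula, a bound on $d^{k+1}$ in some norm makes the function $C^k$ in that norm. So the usual rules of calculus apply and, up to increasing $\sigma$, it suffices to check bounds for smooth $U$ and $h$.

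In both classes orders add under products. The class $\bS^\nu$ is preserved by $\pa_x$, $\pa_x^{-1}$ and $\fint$. The class $\bS^0$ is preserved by composition with a function which is smooth near the closure of the range. If $a\in\bS^\nu$ vanishes at $U=0$, the bound for $k=1$ gives
\begin{equation}\label{small}
|\pa_x^\alpha\pa_\xi^\beta a|\le C\|U\|_{\sigma+m}\jap\xi^{\nu-\beta}.
\end{equation}

\begin{lemma}{\bf (Columns).}\label{col}
Let $T(U)Z=(I+\mathcal C)\sum_jz_jT_j(U)$, where $T_j(U)$ has frequencies at most $C\jap j$. If $\|d^kT_j[h]\|_0\le C\jap j^{\nu+mk}\prod\|h_i\|_{\sigma+mk}$ on a ball of $H^{\sigma+mk}$ for each $k$, then $T\in\bO^{\nu+1}$.
\end{lemma}

\begin{proof}
For $s\ge\nu+1+mk$ we have $\|d^kT_j[h]\|_{s-\nu-1-mk}\le C\jap j^{s-1}\prod\|h_i\|_{\sigma+mk}$. Moreover $\sum|z_j|\jap j^{s-1}\le C\|z\|_s$.
\end{proof}

\begin{lemma}{\bf (Comparison of the classes).}\label{dict}

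{\rm(i)} If $a\in\Sigma\Gamma_1^\nu$, then $a\in\bS^\nu$, and $a_\chi-a\in\bS^{-M}$ for every $M$.

{\rm(ii)} If $R\in\Sigma\mathcal R_1^{-\rho}$, $\rho\ge0$, is real-to-real, there is $\widetilde R\in\bO^{-\rho+m+1}$ with $\widetilde R(0)=0$ and $\widetilde R(U)U=R(U)U$.

{\rm(iii)} Let $a\in\bS^\nu$ be independent of $x$, and let $T\in\bO^\nu$. Assume that they vanish at $U=0$ and that their Taylor terms of degree less than $N$ are translation invariant. Then $a\in\Sigma\Gamma_1^\nu$ and $T\in\Sigma\mathcal R_1^{\nu+mN}$.
\end{lemma}

\begin{proof}
(i) For the homogeneous terms, sum \eqref{homS} over $\vec n$. Where a cut-off differs from $1$ we have $\jap{\vec n}\ge c\jap\xi$, so each additional derivative of $U$ gains a factor $\jap\xi^{-1}$.

(ii) In \eqref{homR} we have $\jap{n_0}\le C\max$. Young's inequality then gives, for $\sigma=\rho+\mu_0+1$,
\[
\|R_p(U_1,\dots,U_p)U_{p+1}\|_{s+\rho}\le C[U_1,\dots,U_{p+1}]_{\sigma,s}.
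\]
Hence, after enlarging $s_0$, the map $\mathcal N(U):=R(U)U$ satisfies on a ball of $H^{s_k}$
\begin{equation}\label{tame}
\|d^k\mathcal N(U)[h]\|_{s+\rho-mk}\le C[h]_{s_k,s}+C\|U\|_s\prod\|h_i\|_{s_k}.
\end{equation}
Let $P_n$ project on the modes $|j|\le2^n$. Put $P_{-1}=0$, $\Delta_n=P_n-P_{n-1}$ and
\[
\widetilde R(U)W:=\sum_{n\ge0}\int_0^1d\mathcal N(P_{n-1}U+\tau\Delta_nU)[\Delta_nW]\,d\tau .
\]
Then $\widetilde R(0)=0$, and the series for $\widetilde R(U)U$ telescopes to $\mathcal N(U)$. Differentiate the $n$-th term $k$ times and apply \eqref{tame} with $k+1$. All the arguments have frequencies at most $2^n$. So the high norm can be moved from any of them to $\Delta_nW$, and the $H^{s+\rho-m(k+1)}$ norm of this term is at most $C\|\Delta_nW\|_s\prod\|h_i\|_{s_{k+1}}$. Finally $\sum_n\|\Delta_nW\|_s\le C\|W\|_{s+1}$.

(iii) Take the Taylor expansion of order $N-1$ at $0$, and let $s_0\ge\sigma+mN$ be large. For $k<N$, the $k$-th differential of the remainder is an integral of $d^NT(\tau U)[U^{\{N-k\}},h]$. For $k\ge N$ it is $d^kT$. The same holds for $a$, and Definition \ref{FIclasses}(ii) follows. The bound \eqref{homS} holds with $\mu_0=ps_0$.

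For the Taylor terms of $T$, put $\rho=-\nu-mN$ and take $s=s_0$. The left side of \eqref{homR} is at most
\[
C\jap{n_0}^{-s_0-\rho}\,{\max}^{s_0}\,{\max}_2^{\,ps_0}.
\]
By translation invariance it vanishes unless $\jap{n_0}$ or $\max_2$ is comparable to $\max$. In both cases \eqref{homR} holds with $\mu_0=(p+1)s_0$.
\end{proof}

\section{Main result}\label{sec:main}

Let $f(\xi)$ be a real, even, classical symbol of order $m$, with principal part $f_0(\xi)=c|\xi|^m$, $c\ne0$. Put $m'=m-\frac12$ and consider
\begin{equation}\label{sys}
\begin{gathered}
\dot U=X(U):=\ii E\opbw(A(U;x,\xi))U+R(U)U,\\
A=\begin{pmatrix}a(U;x,\xi)&b(U;x,\xi)\\ \overline{b(U;x,-\xi)}&\overline{a(U;x,-\xi)}\end{pmatrix},\qquad
\begin{aligned}a&=(1+a_m(U;x))f+a_{m'},\\ b&=b_m(U;x)f+b_{m'}.\end{aligned}
\end{gathered}
\end{equation}
Here $a_m,b_m\in\Sigma\Gamma_1^0$ do not depend on $\xi$, $a_m$ is real, $a_{m'},b_{m'}\in\Sigma\Gamma_1^{m'}$, and $R\in\Sigma\mathcal R_1^{-\rho}$ is real-to-real. The case $m'=m-1$, also allowed in \cite{FI}, is included. We assume
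\begin{align}
a_{m'}-\overline{a_{m'}}&\in\Sigma\Gamma_1^0,\label{Ha}\\
b_{m'}(U;x,\xi)-b_{m'}(U;x,-\xi)&\in\Sigma\Gamma_1^0.\label{Hb}
\end{align}
Together these conditions say that $A-A^*$ has order $0$. We take $\rho$ so large that $\tilde\rho:=\rho-m(N+1)-1\ge0$.

\begin{theorem}{\bf (Non-linear Egorov).}\label{main}
There are $s_0,r_0>0$ and an invertible map $\Psi$ between two neighborhoods of the origin in the phase space $H^{s_0}$, each containing the ball of radius $r_0$, with the following properties. For every $s\ge s_0$ and $U\in H^s$ with $\|U\|_{s_0}<r_0$,
\begin{equation}\label{bound}
\|\Psi^{\pm1}(U)\|_s\le\|U\|_s\big(1+C_s\|U\|_{s_0}\big).
\end{equation}
The vector field $\mathcal Y(Z):=d\Psi(\Psi^{-1}(Z))[X(\Psi^{-1}(Z))]$ has the form
\begin{equation}\label{red}
\mathcal Y(Z)=\ii E\,\opbw\begin{pmatrix}f(\xi)+\mathfrak m(Z;\xi)&0\\0&f(\xi)+\overline{\mathfrak m(Z;-\xi)}\end{pmatrix}Z+\mathcal Q(Z)Z .
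\end{equation}
Here $\mathfrak m=\mathfrak m_m(Z)f(\xi)+\mathfrak m_{m'}(Z;\xi)$ is independent of $x$, the function $\mathfrak m_m\in\Sigma\Gamma_1^0$ is real, and
\[
\mathfrak m_{m'}\in\Sigma\Gamma_1^{m'},\qquad \mathfrak m_{m'}-\overline{\mathfrak m_{m'}}\in\Sigma\Gamma_1^0,\qquad \mathcal Q\in\Sigma\mathcal R_1^{-\tilde\rho}.
\]
Moreover, on a ball of $H^{s_0}$ depending on $s$,
\begin{equation}\label{fullgain}
\|\mathcal Q(Z)Z\|_{s+\rho}\le C_s\|Z\|_{s_0}\|Z\|_s .
\end{equation}
\end{theorem}

We compare this with \cite[Theorem 3.1]{FI}.
\begin{itemize}
\item That statement uses one letter $\rho$ for both remainders. Its announcement in \cite[\S1.1]{FI} allows a smaller $\tilde\rho$, and its proof loses derivatives (see the end of \S5.1.1 there). We prove it in this form, with an explicit loss. By \eqref{fullgain}, the vector field $\mathcal Q(Z)Z$ itself loses nothing. If $R$ is smoothing of every order, as in the applications of \cite{FI}, then $\tilde\rho$ is arbitrary.
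\item The ellipticity $c\neq0$ is implicit in \cite{FI}, where one divides by $f$ and $f'$.
\item Condition \eqref{Hb} is not stated in \cite{FI}. It is used in \S5.2.1 there, where $C(x)\overline{b(x,-\xi)}+\overline{C(x)}b(x,\xi)$ is treated as real. It holds if $A$ is Hermitian or diagonal, and the remark below shows that the theorem is false without it.
\item If the left side of \eqref{Hb} only has order $m-1$, which is automatic when $b_{m'}$ has order $m-1$, our proof still gives every assertion except the one on $\mathfrak m_{m'}-\overline{\mathfrak m_{m'}}$.
\end{itemize}

\begin{remark}{\bf (Condition \eqref{Hb} cannot be omitted).}
Take $a=f=\xi^2$, $R=0$ and $b=\ell\,(\xi^2+\ii\xi)$, where $\ell=\fint\Re u$. All the other hypotheses hold. The quantity $\ell$ is conserved, and $(u_j,\overline{u_{-j}})$ solves a linear system with eigenvalues
\[
\pm\ii\big(j^4-\ell^2(j^2+\ii j)^2\big)^{1/2}.
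\]
Their real parts are asymptotic to $\pm\ell^2j/\sqrt{1-\ell^2}$. Fix $s$ and a small $\ell>0$. For large $j$ there is thus a solution, supported on the modes $0,\pm j$, whose $H^s$ norm starts at $2\ell$ and first reaches $8\ell$ at a time $t_j\to0$. Suppose the conclusion of the theorem held. Since $\Im\mathfrak m$ and $\mathcal Q$ are bounded, \eqref{red} would give $\|Z(t)\|_s\le e^{Ct}\|Z(0)\|_s$ on $[0,t_j]$. By \eqref{bound} we would get $4\le(1+C\ell)^2e^{Ct_j}$, which is false for small $\ell$ and large $j$.
\end{remark}

\section{Construction of the waves}\label{sec:waves}

From now on we write $A$ for $A_\chi$, and we set $L:=\ii E\opw(A)$. By Lemma \ref{dict}(i), for $|\xi|\geq1$,
\begin{equation}\label{Aprin}
A-f_0B\in\bS^{m-\frac12},\qquad A-A^*\in\bS^0,\qquad B:=\begin{pmatrix}1+a_m&b_m\\ \overline{b_m}&1+a_m\end{pmatrix}.
\end{equation}
The time derivative is replaced by
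\[
\cD g(U):=dg(U)[X(U)].
\]
By \eqref{spec} and Lemmas \ref{col} and \ref{dict}, we have $X=(L+\widetilde R)U$ with $L+\widetilde R\in\bO^{m+1}$. In $d^k\cD g$, a term $d^{l+1}g$ measures its argument $d^{k-l}X$ in $H^{\sigma+m(l+1)}$, and this requires $U$ and $h$ in $H^{\sigma+2m+1+mk}$. Hence $\cD\bS^\nu\subset\bS^\nu$. Also, $\cD g$ vanishes at $U=0$.

In this section phases and amplitudes are defined for real $|\xi|\ge1$, and $(\cdot,\cdot)$ is the Hermitian product of $\C^2$.

\subsection{The highest order}
Set
\[
\mu:=\sqrt{(1+a_m)^2-|b_m|^2},\qquad \kappa_0:=\frac{-\overline{b_m}}{1+a_m+\mu},\qquad v_+:=\binom1{\kappa_0},\qquad v_-:=\binom{\overline{\kappa_0}}1 .
\]
A direct computation gives $EBv_\pm=\pm\mu v_\pm$ and $(Ev_-,v_+)=0$. Next set
\[
\omega:=\Big(\fint\mu^{-1/m}\Big)^{-m},\qquad q:=\Big(\frac\omega\mu\Big)^{1/m},\qquad S_0:=\xi\big(x+\pa_x^{-1}(q-1)\big).
\]
Then $\fint q=1$, $\pa_xS_0=q\xi$, and
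\begin{equation}\label{eik}
\mu f_0(q\xi)=\omega f_0(\xi),\qquad \mu f_0'(q\xi)=\omega f_0'(\xi)/q .
\end{equation}
The functions $\mu,\kappa_0,\omega,q$ belong to $\bS^0$, and at $U=0$ they equal $1,0,1,1$. A \emph{phase} is a function $S=S_0+\theta$ with $\theta\in\bS^{1/2}$ and $\Im\theta\in\bS^0$.

\subsection{Action of an operator on a wave}
Fix a real $\psi\in C_0^\infty((\frac14,2))$ equal to $1$ on $[\frac12,\frac32]$. For a matrix symbol $P\in\bS^\nu$, let $P^{[\xi]}$ be the Weyl operator on $\R$ with symbol $P(x,\eta)\psi(\eta/\xi)$:
\begin{gather*}
P^{[\xi]}v(x)=\int_\R k_P\big(x-\tfrac t2,t,\xi\big)v(x-t)\,dt,\\
k_P(y,t,\xi)=\frac1{2\pi}\int_\R e^{\ii t\eta}P(y,\eta)\psi(\eta/\xi)\,d\eta .
\end{gather*}
On periodic functions it agrees with the quantization $\opw$ of that symbol. For a phase $S$ put
\[
T_P(S)w:=e^{-\ii S}P^{[\xi]}(e^{\ii S}w).
\]
This function is periodic in $x$ whenever $w$ is.

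\begin{lemma}{\bf (Action on waves).}\label{action}
Let $P\in\bS^\nu$ and $w\in\bS^{\nu'}$, and let $S$ be a phase.

{\rm(i)} $T_P(S)w-P(x,q\xi)w$ belongs to $\bS^{\nu+\nu'-\frac12}$, and to $\bS^{\nu+\nu'-1}$ if $S=S_0$.

{\rm(ii)} If $\vartheta\in\bS^\gamma$ with $\gamma\le\frac12$ and $\Im\vartheta\in\bS^0$, then
\[
T_P(S+\vartheta)w-T_P(S)w-\vartheta_x\,(\pa_\xi P)(x,q\xi)w\in\bS^{\nu+\nu'+\gamma-\frac32}.
\]
\end{lemma}

\begin{proof}
Let $\bS_t^\gamma$ be the class of functions of $(U;t,x,\xi)$ which satisfy the bounds of $\bS^\gamma$ with an extra factor $\jap{t\xi}^{n}$, where $n=n(\alpha,\beta,k)$. Then $t\in\bS_t^{-1}$. If $\Phi\in\bS_t^0$ has bounded imaginary part, then $e^{\ii\Phi}\in\bS_t^0$. For $g\in\bS^\gamma$, Taylor's formula gives
\begin{equation}\label{taylor}
g(x-t)-g(x)+tg_x(x)\in\bS_t^{\gamma-2}.
\end{equation}
Integration by parts in $\eta$ gives, for every $n$,
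\[
|\pa_y^\alpha\pa_\xi^\beta d^kk_P[h]|\le C|\xi|^{\nu+1-\beta}\jap{t\xi}^{-n}\prod\|h_i\|_{\sigma+mk}.
\]
Therefore, for $\Phi\in\bS_t^\gamma$,
\[
I(\Phi):=\int_\R k_P\big(x-\tfrac t2,t,\xi\big)\Phi\,dt\in\bS^{\nu+\gamma},
\]
and replacing $x-\frac t2$ by $x$ in the kernel changes $I(\Phi)$ by an element of $\bS^{\nu+\gamma-1}$. Since $\psi=1$ near the values of $q$, Fourier inversion gives
\begin{equation}\label{inv}
\int_\R k_P(x,t,\xi)(-\ii t)^le^{-\ii tq\xi}\,dt=(\pa_\xi^lP)(x,q\xi),\qquad l=0,1 .
\end{equation}

Now $T_P(S)w=I(\Phi)$ with $\Phi=e^{\ii(S(x-t)-S(x))}w(x-t)$. By \eqref{taylor},
\[
\Phi-e^{-\ii tq\xi}w(x)\in\bS_t^{\nu'-\frac12},
\]
with $\nu'-1$ in place of $\nu'-\frac12$ if $S=S_0$. This proves (i). For (ii), multiply $\Phi$ by
\[
e^{\ii(\vartheta(x-t)-\vartheta(x))}-1\in-\ii t\vartheta_x(x)+\bS_t^{\gamma-2}+\bS_t^{2\gamma-2}.
\]
Since $2\gamma-2\le\gamma-\frac32$, the product is $-\ii t\vartheta_xe^{-\ii tq\xi}w(x)$ modulo $\bS_t^{\nu'+\gamma-\frac32}$. Apply \eqref{inv} with $l=1$.
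\end{proof}

\subsection{The lower orders}

\begin{proposition}{\bf (WKB waves).}\label{wkb}
For every $M\geq0$ there are a phase $S=S_0+\theta$, a symbol $\kappa\in\bS^{-1/2}$ and an $x$-independent symbol $\lambda\in\bS^{m-1/2}$ with the following properties. The symbols $\theta,\kappa,\lambda$ vanish at $U=0$, and $\Im\lambda\in\bS^0$. With $w=v_++\kappa v_-$ and $\Lambda=\omega f+\lambda$,
\begin{equation}\label{quasi}
\big(\ii EA^{[\xi]}-\cD-\ii\Lambda\big)(e^{\ii S}w)=\ii e^{\ii S}\cF,\qquad\cF\in\bS^{-M}.
\end{equation}
\end{proposition}

\begin{proof}
For $\gamma\le m-\frac12$, let $Y^\gamma$ be the set of triples $y=(\theta,\kappa,\lambda)$ such that
\[
\theta\in\bS^{\gamma-m+1},\quad\Im\theta\in\bS^0,\quad\kappa\in\bS^{\gamma-m},\quad\lambda\in\bS^\gamma,\quad\pa_x\lambda=0 .
\]
For $y\in Y^{m-1/2}$, the identity in \eqref{quasi} holds with
\[
\cF(y)=E\,T_A(S)w-(\cD S)w+\ii\cD w-\Lambda w .
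\]
We claim that for $y\in Y^{m-1/2}$ and $y'=(\theta',\kappa',\lambda')\in Y^\gamma$,
\begin{equation}\label{lin}
\cF(y+y')-\cF(y)=\Big(\frac{\omega f_0'}q\,\theta'_x-\lambda'\Big)v_+-2\omega f_0\,\kappa'v_-\quad\text{modulo }\bS^{\gamma-\frac12}.
\end{equation}
Indeed, use \eqref{Aprin} and \eqref{eik}, and work modulo $\bS^{\gamma-1/2}$. By Lemma \ref{action}(ii), the change of phase adds $\theta'_x\,\mu f_0'(q\xi)v_+$ to the first term of $\cF$. By Lemma \ref{action}(i), the change of amplitude adds $-\mu f_0(q\xi)\kappa'v_-$. The last term of $\cF$ changes by $-\lambda'v_+-\omega f_0\kappa'v_-$. The terms containing $\cD$ change by a symbol of order $\gamma-m+1\le\gamma-\frac12$. This proves \eqref{lin}.

\smallskip\noindent
\emph{The iteration.} Suppose that $\cF(y)=g_+v_++g_-v_-\in\bS^\gamma$, and take
\begin{equation}\label{step}
\lambda'=\fint qg_+,\qquad\theta'=\pa_x^{-1}\frac{q\,(\lambda'-g_+)}{\omega f_0'},\qquad\kappa'=\frac{g_-}{2\omega f_0}.
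\end{equation}
The argument of $\pa_x^{-1}$ has zero mean because $\fint q=1$. If $\Im\theta'\in\bS^0$, then $y'\in Y^\gamma$, and \eqref{lin} gives $\cF(y+y')\in\bS^{\gamma-1/2}$. This condition is automatic for $\gamma\le m-1$.

We start from $y=0$. By Lemma \ref{action}(i),
\[
\cF(0)=EA(x,q\xi)v_+-(\omega f+\cD S_0)v_+\quad\text{modulo }\bS^{m-1}.
\]
The terms of order $m$ cancel by \eqref{eik}, so $\cF(0)\in\bS^{m-1/2}$. Pairing with $Ev_+$ we find
\[
g_+=\frac{(A(x,q\xi)v_+,v_+)}{1-|\kappa_0|^2}-\omega f-\cD S_0\quad\text{modulo }\bS^{m-1}.
\]
Since $A-A^*\in\bS^{m-1}$, we get $\Im g_+\in\bS^{m-1}$. Hence $\Im\theta'\in\bS^0$ at the first step too. After finitely many steps, $\cF(y)\in\bS^{-M}$. At $U=0$ we have $A=fI$ and $\cF(0)=0$, so all the corrections vanish there.

\smallskip\noindent
\emph{The imaginary part of $\lambda$.} Let $e=e^{\ii S}w$ and
\[
\mathfrak n:=\fint(Ee,e)=\fint e^{-2\Im\theta}(Ew,w)\in\bS^0 .
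\]
This real symbol is close to $1$ by \eqref{small}. Since $e(x+2\pi)=e^{2\pi\ii\xi}e(x)$, a shift in $x$ gives
\[
\fint(A^{[\xi]}e,e)=\fint\!\!\int_\R\big(k_A(x,t,\xi)\,e(x-\tfrac t2),\,e(x+\tfrac t2)\big)\,dt\,dx .
\]
Conjugating this expression and changing $t$ into $-t$ replaces $A$ by $A^*$. So its imaginary part is $\fint(P^{[\xi]}e,e)$, where $P=(A-A^*)/2\ii\in\bS^0$. Pair \eqref{quasi} with $Ee$, average, and take the real part:
\[
\mathfrak n\,\Im\lambda=\tfrac12\cD\mathfrak n+\fint e^{-2\Im\theta}\big(T_P(S)w,w\big)\quad\text{modulo }\bS^{-M}.
\]
The right side belongs to $\bS^0$ by Lemma \ref{action}(i).
\end{proof}

We fix $M=\rho+m+1$. We multiply $\lambda$ by a real cut-off which vanishes for $|\xi|\le1$ and equals $1$ for $|\xi|\geq2$. Then $\Lambda$ is defined for all $\xi\in\R$, and Proposition \ref{wkb} remains true.

\section{Conjugation}\label{sec:conj}

For integers $j\ne0$ define
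\[
e_j:=e^{\ii S}w\big|_{\xi=j},\qquad\tilde e_j:=\psi(D/j)e_j .
\]
Put $e_0=\tilde e_0=(1,0)$, and
\[
K(U)Z:=(I+\mathcal C)\sum_jz_j\,\tilde e_j(U).
\]
Note that $K(0)=I$.

\subsection{The waves form a basis}

\begin{lemma}{\bf (Riesz basis).}\label{riesz}
Let $\phi_j$, $j\in\mathbb Z$, be real periodic functions with $\phi_0=0$ and $\|\phi_{j+1}-\phi_j\|_{C^3}\le\epsilon$. If $\epsilon$ is small, then $Fz:=\sum z_je^{\ii(jx+\phi_j)}$ is invertible on $L^2$, and $\|F^{\pm1}\|\le1+C\epsilon$. Moreover, for any periodic functions $g_j$,
\begin{equation}\label{ampl}
\Big\|\sum z_jg_je^{\ii(jx+\phi_j)}\Big\|_0\le C\sup_j\|g_j\|_{C^2}\,\|z\|_0 .
\end{equation}
\end{lemma}

\begin{proof}
The diagonal entries of $F^*F$ equal $1$. The other entries are
\[
\fint e^{\ii(j-l)(x+\gamma(x))}\,dx,\qquad\gamma=\frac{\phi_j-\phi_l}{j-l},\qquad\|\gamma\|_{C^3}\le\epsilon .
\]
In the variable $y=x+\gamma(x)$ this is a Fourier coefficient of $dx/dy-1$, so it is $O(\epsilon|j-l|^{-2})$. By Schur's test, $\|F^*F-I\|\le C\epsilon$. Expanding each $g_j$ in Fourier series, we bound the left side of \eqref{ampl} by $\sum_n\sup_j|\hat g_j(n)|\,\|F\|\,\|z\|_0$, and \eqref{ampl} follows.

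It remains to show that $F$ is onto. Let $\pi_n(j)=\operatorname{sign}(j)\min\{|j|,(2n-|j|)_+\}$. The sequence $\phi_{\pi_n(j)}$ satisfies the same hypotheses and vanishes for $|j|\ge2n$. Its operator $F_n$ is injective and differs from $I$ by a finite rank operator. So $F_n$ is invertible, and $\|v\|_0\le2\|F_n^*v\|_0$. If $v$ is smooth, one integration by parts shows that the $j$-th Fourier coefficient of $F_n^*v$ is $O(\jap j^{-1})$, uniformly in $n$. For $|j|\le n$ it equals that of $F^*v$. Hence $F_n^*v\to F^*v$ in $L^2$. Thus $\|v\|_0\le2\|F^*v\|_0$, and $F$ is onto.
\end{proof}

\begin{proposition}{\bf (The operator $K$).}\label{K}
There is $\sigma$ such that, for $U$ in a fixed ball of $H^\sigma$ and for every $s\ge0$, the operator $K(U)$ is invertible on $H^s$ and
\begin{equation}\label{Kbound}
\|K(U)^{\pm1}Z\|_s\le(1+C_s\|U\|_\sigma)\|Z\|_s .
\end{equation}
For each $k$, on a ball of $H^{\sigma+mk}$ and for every $s\geq0$,
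\begin{equation}\label{dK}
\|d^kK(U)[h]Z\|_s\le C\|Z\|_{s+k}\prod\|h_i\|_{\sigma+mk}.
\end{equation}
In particular $K^{\pm1}\in\bO^0$.
\end{proposition}

\begin{proof}
Let $\epsilon=\|U\|_\sigma$ with $\sigma$ large. Write $e_j=g_je^{\ii(jx+\phi_j)}$, where $\phi_j=\Re S|_{\xi=j}-jx$ for $j\neq0$ and $\phi_0=0$. By \eqref{small},
\[
\|\phi_{j+1}-\phi_j\|_{C^3}+\|g_j-(1,0)\|_{C^2}\le C\epsilon .
\]
Let $K^\sharp Z:=(I+\mathcal C)\sum z_je_j$. By \eqref{ampl}, its first component is $Fz+O(\epsilon\|z\|_0)$ in $L^2$. So $K^\sharp$ is invertible on $L^2$, and $\|(K^\sharp)^{\pm1}\|\le1+C\epsilon$.

Lemma \ref{action}(i) with $P=\jap\eta^s$ gives, for $j\ne0$,
\begin{equation}\label{weight}
q^{-s}\jap D^s\tilde e_j=\jap j^s\,e^{\ii S}(w+w_s)\big|_{\xi=j},\qquad w_s\in\bS^{-1/2},\qquad w_s|_{U=0}=0 .
\end{equation}
Since $P$ does not depend on $U$, the indices $\sigma$ and the balls for $w_s$ are determined by those for $S$ and $w$. Thus they do not depend on $s$. For $j=0$ we simply use $q^{-s}=1+O(\epsilon)$. By \eqref{small} and \eqref{ampl},
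\begin{equation}\label{key}
q^{-s}\jap D^sK=K^\sharp\jap D^s+B_s,\qquad\|B_sZ\|_0\le C_s\epsilon\|Z\|_{s-\frac12}.
\end{equation}
This gives \eqref{Kbound} for $K$. It also gives
\begin{equation}\label{lower}
\|Z\|_s\le(1+C_s\epsilon)\|KZ\|_s+C_s\epsilon\|Z\|_{s-\frac12}.
\end{equation}

For $s=0$, \eqref{key} shows that $K$ is invertible on $L^2$, with $\|K^{-1}\|\le2$, when $\epsilon$ is small. This fixes the ball. For $s>0$, the operator $B_s:H^s\to L^2$ is compact. So $K$ is Fredholm of index $0$ on $H^s$ and, being injective, it is invertible. Interpolating the last term of \eqref{lower} between $\|Z\|_s$ and $\|Z\|_0\le2\|KZ\|_0$, we get $\|Z\|_s\le C_s\|KZ\|_s$. Inserting this in \eqref{lower} gives \eqref{Kbound} for $K^{-1}$.

By \eqref{weight} and the Leibniz rule, $\jap D^sd^k\tilde e_j[h]$ is $e^{\ii(jx+\phi_j)}$ times an amplitude whose $C^2$ norm is at most $C\jap j^{s+k}\prod\|h_i\|_{\sigma+mk}$. So \eqref{dK} follows from \eqref{ampl}. The differentials of $K^{-1}$ are then bounded by means of $d(K^{-1})=-K^{-1}(dK)K^{-1}$.
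\end{proof}

Let $\mathbf\Lambda(U)$ be the real-to-real operator which acts on $z$ as $\ii\Lambda(U;D)$.

\begin{lemma}{\bf (Intertwining).}\label{inter}
The operator $\mathcal E:=LK-\cD K-K\mathbf\Lambda$ belongs to $\bO^{1-M}$, and $\mathcal E(0)=0$.
\end{lemma}

\begin{proof}
Since $L$ commutes with $\mathcal C$, we have
\[
\mathcal EZ=(I+\mathcal C)\sum z_j\mathfrak r_j,\qquad\mathfrak r_j:=(L-\cD-\ii\Lambda(U;j))\tilde e_j .
\]
By \eqref{spec}, $\mathfrak r_j$ has frequencies at most $C\jap j$. It vanishes at $U=0$. By Lemma \ref{col}, it suffices to show for $j\ne0$ that
\begin{equation}\label{colerr}
\|d^k\mathfrak r_j[h]\|_0\le C|j|^{k-M}\prod\|h_i\|_{\sigma+mk}.
\end{equation}
By \eqref{quasi} at $\xi=j$,
\[
\mathfrak r_j=\ii e^{\ii S}\cF+\ii E\big(\opw(A)\psi(D/j)-A^{[j]}\big)e_j+\big(1-\psi(D/j)\big)(\cD+\ii\Lambda)e_j .
\]
The first term satisfies \eqref{colerr}. Consider the operators $\opw(A)\psi(D/j)-A^{[j]}$ and $1-\psi(D/j)$. By \eqref{spec} and the choice of $\psi$, they annihilate the modes $n$ with $|n-j|\le|j|/8$. On any other mode they have size $O((|j|+|n|)^m)$, and so do their differentials. For these other modes,
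\[
|\pa_x\Re S-n|\ge c\,(|j|+|n|),
\]
while the higher derivatives of $S$ in $x$ are $O(|j|)$. Both $e_j$ and $(\cD+\ii\Lambda)e_j$ have the form $e^{\ii S}g$ with $g\in\bS^m$. After $M'$ integrations by parts, the $n$-th Fourier coefficient of $d^k(e^{\ii S}g)[h]$ is at most
\[
C|j|^{m+k}(|j|+|n|)^{-M'}\prod\|h_i\|_{\sigma+mk}.
\]
Taking $M'\ge M+2m+2$ and summing over $n$ proves \eqref{colerr}.
\end{proof}

\subsection{The change of coordinates}
We define
\[
\Psi(U):=K(U)^{-1}U .
\]

\begin{proposition}{\bf (The inverse map).}\label{inverse}
For $s_0$ large and $r_0$ small, $\Psi$ is invertible as stated in Theorem \ref{main}, and \eqref{bound} holds. Composition with $G:=\Psi^{-1}$ preserves the classes $\bS^\nu$ and $\bO^\nu$.
\end{proposition}

\begin{proof}
Let $\sigma$ be as in Proposition \ref{K}. Put $\sigma_1=\sigma+m$ and take $s_0\ge\sigma_1+1$. By \eqref{dK},
\[
\|(K(U)-K(U'))Z\|_{\sigma_1}\le C\|U-U'\|_{\sigma_1}\|Z\|_{s_0}.
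\]
So for $\|Z\|_{s_0}<2r_0$, the map $U\mapsto K(U)Z$ is a contraction of a fixed small closed ball of $H^{\sigma_1}$. Let $G(Z)$ be its fixed point. The equations $U=K(U)Z$ and $Z=\Psi(U)$ are equivalent, so $G$ is the inverse of $\Psi$. By \eqref{Kbound}, $\Psi$ sends the ball of radius $r_0$ of $H^{s_0}$ into the ball of radius $2r_0$, and $\|G(Z)\|_\sigma\le2\|Z\|_\sigma$. Then \eqref{Kbound} gives \eqref{bound} for both maps.

By \eqref{dK}, the map $(U,Z)\mapsto U-K(U)Z$ is $C^k$ from $H^s\times H^{s+k+1}$ to $H^s$, for large $s$ and for $U$ in a ball of $H^{\sigma_1+mk}$. Its differential in $U$ is $I-dK(U)[\,\cdot\,]Z$. This is invertible on $H^{\sigma_1}$, and hence on $H^s$, because $dK(U)[\,\cdot\,]Z$ maps $H^{\sigma_1}$ into $H^s$. So $d^kG$ exists by the ordinary implicit function theorem.

We claim that for $k\ge1$ and $s\ge\sigma_1$, on a ball of $H^{s+mk}$,
\begin{equation}\label{dG}
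\|d^kG(Z)[h]\|_s\le C\prod\|h_i\|_{s+mk}.
\end{equation}
Differentiate $G=K(G)Z$ $k$ times. The term $dK[d^kG]Z$ has $H^s$ norm at most $\frac12\|d^kG\|_s$ and is absorbed. The other terms have the form
\[
d^lK[d^{k_1}G,\dots,d^{k_l}G]W,\qquad W\in\{Z,h_1,\dots,h_k\},
\]
with $l\le k$, $k_i<k$ and $l+k_i\le k+1$. By \eqref{dK}, we need $W$ in $H^{s+l}$ and $d^{k_i}G$ in $H^{\sigma+ml}$. By induction, the latter is controlled by norms of index $\sigma+m(l+k_i)\le s+mk$. This proves \eqref{dG}.

Finally, let $T$ belong to $\bS^\nu$ or $\bO^\nu$, with index $\sigma'\ge\sigma$. Then $d^k(T\circ G)$ is a sum of terms $d^lT[d^{k_1}G,\dots,d^{k_l}G]$ with $l\le k$ and $l+k_i\le k+1$. By \eqref{dG}, $T\circ G$ belongs to the same class, with index $\sigma'+m$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Let $Z=\Psi(U)$. Differentiate $U=K(U)\Psi(U)$ in the direction $X(U)=(L+\widetilde R)KZ$. We get $(L+\widetilde R)KZ=(\cD K)Z+K\mathcal Y(Z)$, that is
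\begin{equation}\label{final}
\mathcal Y(Z)=\mathbf\Lambda(U)Z+K^{-1}\big(\mathcal E+\widetilde RK\big)(U)\,Z,\qquad U=G(Z).
\end{equation}
Define
\[
\mathfrak m_m:=\omega\circ G-1,\qquad\mathfrak m_{m'}:=\lambda\circ G,\qquad\mathcal Q_0:=\big(K^{-1}(\mathcal E+\widetilde RK)\big)\circ G .
\]
These vanish at $Z=0$. The first two are independent of $x$, and $\mathfrak m_m$ is real. By Lemmas \ref{dict}(ii) and \ref{inter} and Propositions \ref{wkb}, \ref{K} and \ref{inverse},
\[
\mathfrak m_m\in\bS^0,\qquad\mathfrak m_{m'}\in\bS^{m'},\qquad\Im\mathfrak m_{m'}\in\bS^0,\qquad\mathcal Q_0\in\bO^{-\rho+m+1}.
\]

We check that their Taylor terms of degree less than $N$ are translation invariant. Suppose first that the data in \eqref{sys} have no non-homogeneous terms. Then $X$ and $\widetilde R$ are invariant, and so are $q,\omega,v_\pm$ and all the corrections \eqref{step}. Hence $\tilde e_j(\tau_\varsigma U)=e^{-\ii j\varsigma}\tau_\varsigma\tilde e_j(U)$, which means that $K(\tau_\varsigma U)\tau_\varsigma=\tau_\varsigma K(U)$. It follows that $G$, $\mathfrak m_m$, $\mathfrak m_{m'}$ and $\mathcal Q_0$ are invariant.

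In general, deleting the non-homogeneous terms preserves the hypotheses and changes the data by terms which vanish to order $N$ at $U=0$. By the chain rule, it changes every object we have constructed by terms vanishing to order $N$ as well. For $\cD$ this uses $X(0)=0$, and for $\widetilde R$ it uses that $R(U)U$ changes only at order $N+1$. So the Taylor terms of degree less than $N$ are those of the invariant case.

Lemma \ref{dict}(iii) now places $\mathfrak m_m$, $\mathfrak m_{m'}$ and $\mathfrak m_{m'}-\overline{\mathfrak m_{m'}}$ in the required classes, and it gives $\mathcal Q_0\in\Sigma\mathcal R_1^{-\tilde\rho}$. The first term of \eqref{final} differs from that of \eqref{red} by $\mathcal Q_1(Z)Z$, where $\mathcal Q_1$ acts on $z$ as $\ii(\mathfrak m-\mathfrak m_\chi)(Z;D)$. By Lemma \ref{dict}(i) and (iii), $\mathcal Q_1$ is smoothing of every order. So \eqref{red} holds with $\mathcal Q=\mathcal Q_0+\mathcal Q_1$.

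Finally, $\mathcal Q_0(Z)Z=K^{-1}(\mathcal EZ+R(U)U)$. Since $\mathcal E\in\bO^{-\rho-m}$ and $\mathcal E(0)=0$, the bound on $d\mathcal E$ gives $\|\mathcal EZ\|_{s+\rho}\le C\|U\|_{s_0}\|Z\|_s$. The same argument applies to $\mathcal Q_1$. By hypothesis, $\|R(U)U\|_{s+\rho}\le C\|U\|_{s_0}\|U\|_s$. Together with \eqref{Kbound} and \eqref{bound}, this gives \eqref{fullgain}.
\end{proof}

\end{document}
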